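\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\rn}[1]{\textsf{#1}}
\newcommand{\opp}[1]{\overline{#1}}
\newcommand{\dec}[1]{#1^{\mathrm{d}}}
\newcommand{\none}{\mathit{none}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inv}[1]{\ensuremath{\mathit{Inv}_{\mathit{#1}}}}
\newcommand{\toa}{\rightarrow_{\mathrm{a}}}
\newcommand{\tou}{\rightarrow_{\mathrm{u}}}
\newcommand{\tod}{\rightarrow_{\mathrm{dec}}}

\title{Time and Memory of Abstract State Transition Systems for SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether SAT solvers that forget learnt clauses can simulate resolution
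efficiently in time and space at once, a question left open by Elffers et al.
Solvers are modelled as \emph{abstract state transition systems}, and the answer
turns out to depend on the learning scheme. For the standard 1-UIP scheme it is
negative. We give 3-CNF formulae in $n$ variables that have resolution
refutations of linear length and clause space $5$, but on which the solver must
hold $n/3-2$ learnt clauses simultaneously, whatever its decisions, restarts,
clause minimization and running time. This is optimal up to a constant factor.
For the decision scheme the answer is positive. For each fixed $\varepsilon>0$,
a resolution refutation of length $L$ and clause space $s$ can be simulated with
polynomially many conflicts and $O(s^{1+\varepsilon}\log L)$ learnt clauses in
memory. Both results start from the invariant that underlies Mari\'c and
Jani\v{c}i\'c's termination proof for frequent restarts.
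\end{abstract}

\section{Introduction}
\label{sec:intro}

Conflict-driven clause learning (CDCL) is the dominant method for deciding
propositional satisfiability (SAT). Every run of a CDCL solver on an
unsatisfiable formula yields a resolution refutation. Conversely, with suitable
decisions and restarts, a solver can follow any resolution refutation with
polynomial overhead \cite{PD11,AFT11}. This equivalence is the basis of most
theoretical work on the strength of solvers \cite{BN21}.

The simulation keeps every clause that it learns, while real solvers forget most
of theirs. Resolution has its own measure of memory, \emph{clause space}
\cite{ET01,ABRW02}, and lower bounds on clause space carry over to solvers.
Elffers, Johannsen, Lauria, Magnard, Nordstr\"om and Vinyals \cite{EJL16}
introduced a model of CDCL that accounts for memory, and obtained time- and
memory-efficient runs for particular families of formulae. They left the general
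question open. \emph{If a formula has a short resolution refutation in small
space, can a CDCL solver, in particular one using the standard 1-UIP learning
scheme, refute it quickly while keeping few learnt clauses?} To our knowledge,
neither such a simulation nor an asymptotic gap between solver memory and clause
space has been shown for any of the usual learning schemes.

We approach the question with the method of Mari\'c and Jani\v{c}i\'c
\cite{MJ11}, who describe a solver by guarded transition rules and derive its
global properties from invariants of those rules. They prove that exhaustive
unit propagation and backjumping to the minimal level make every learnt clause
fresh, and conclude that a solver may restart after every conflict and still
terminate. The invariant behind this fact also limits what a solver can learn,
and hence how compactly it can store what it knows.

The paper makes the following contributions.
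\begin{itemize}
\item \emph{The 1-UIP scheme does not simulate resolution in space.} There are
  3-CNF formulae with $n$ variables and $2n$ clauses that have resolution
  refutations of length $O(n)$, width $3$ and space $5$, while every 1-UIP run
  refuting them holds at least $n/3-2$ learnt clauses at some moment
  (Theorem~\ref{thm:lower}). The bound allows unlimited time and clause
  minimization, and it also covers all-UIP learning.
\item \emph{The decision scheme simulates resolution in time and space.} A
  refutation of length $L$, space $s$ and width $w$ is simulated with
  polynomially many conflicts and $O(s^{1+\varepsilon}\log L)$ learnt clauses,
  each of width at most $w+1$ (Theorem~\ref{thm:sim} and
  Corollary~\ref{cor:sim}). In the same sense, the decision scheme simulates
  every other asserting scheme.
\end{itemize}

Section~\ref{sec:background} gives informal background and
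Section~\ref{sec:theory} collects the definitions. Section~\ref{sec:asserting}
presents a system covering all asserting schemes, with its invariants and a
general upper bound. Sections~\ref{sec:uip} and~\ref{sec:decision} restrict this
system in two ways and prove the two main results. Section~\ref{sec:related}
compares them with earlier work, and Section~\ref{sec:conclusions} concludes.

\section{Background}
\label{sec:background}

\subsection{Learning Schemes}

A CDCL solver builds a \emph{trail} of literals by decisions and unit
propagation. Each decision opens a new \emph{level}. When a clause becomes false,
the solver resolves it with the reasons of propagated literals until it obtains
an \emph{asserting} clause, that is, one with a single literal on its highest
level. It learns this clause and backjumps to the lowest level at which the
clause is unit.

Schemes differ in how far they resolve \cite{ZMMM01}. The \emph{1-UIP scheme}
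works only on the highest level and stops at the first unique implication point
(UIP), as soon as one literal of that level is left. \emph{All-UIP schemes} repeat
this on lower levels \cite{FB20}. The \emph{decision scheme} continues until only
opposites of decisions remain. Most solvers also \emph{minimize} the clause by
removing redundant literals \cite{SB09}.

\subsection{Freshness and Memory}

In the final system of \cite[Section~8]{MJ11}, no clause is unit on a completed
level, whereas the clause being learnt is. This is why the learnt clause is
fresh. More is true: it enables a propagation that was impossible before
\cite{PD08}.

Freshness is good for termination but bad for memory. A resolution refutation
can replace $\opp a\vee b$ and $\opp b\vee e$ by $\opp a\vee e$. A solver holding
the first two clauses cannot learn the third, because it enables no new
propagation. We shall see that the 1-UIP scheme can be forced to keep a long
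chain of such implications. The decision scheme can escape by learning the
combined clause \emph{earlier}, just before it ceases to be learnable.

\section{Underlying Theory}
\label{sec:theory}

\subsection{Clauses, Valuations and Trails}

Throughout, $F$ is the input formula and $n$ is the number of its variables. All
literals are over these variables.

\begin{defi}[Clauses and valuations]
The opposite of a literal $l$ is $\opp l$, and $\opp c=\{\opp l: l\in c\}$.
\emph{Clauses} and \emph{valuations} are sets of literals containing no opposite
pair. The empty clause is $\bot$. A \emph{formula} is a set of clauses. A clause
$c$ is \emph{false} in a valuation $\alpha$ if $\opp c\subseteq\alpha$. It is
\emph{unit} in $\alpha$ with the literal $l\in c$ if $l$ is undefined in $\alpha$
and all other literals of $c$ are false in $\alpha$.
\end{defi}

\begin{defi}[Trails]
A \emph{trail} $M$ is a list of literals over distinct variables, also viewed as
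a valuation. Each is either a \emph{decision} $\dec l$ or an \emph{implied}
literal $l^c$, labelled by a clause $c$ called its \emph{reason}. The
\emph{level} of a literal on $M$, and of its opposite, is the number of decisions
up to and including it. The \emph{current level} is the total number of
decisions, and $M^{[k]}$ is the prefix of literals of level at most $k$.
\end{defi}

\subsection{Closed Valuations and Absorption}

The following notions are those of \cite{AFT11,PD11}, phrased without reference
to runs.

\begin{defi}[Closure and absorption]
Let $G$ be a formula and $c$ a clause.
\begin{itemize}
\item A valuation is \emph{$G$-closed} if no clause of $G$ is false or unit in
  it. If there is no such valuation, $G$ is \emph{contradictory}.
\item We write $G\vdash_1 c$ if $c$ is false in no $G$-closed valuation.
\item $G$ \emph{absorbs} $c$ if $c$ is neither false nor unit in any $G$-closed
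  valuation. It absorbs a set of clauses if it absorbs each of them.
\end{itemize}
\end{defi}

\begin{prop}[Properties of closure]\label{prop:basic}\hfill
\begin{enumerate}
\item If a valuation $\beta$ is contained in a $G$-closed valuation, there is a
  least such valuation $\cl_G(\beta)$, and unit propagation from $\beta$, in any
  order, computes it. Otherwise unit propagation from $\beta$ reaches a false
  clause.
\item $G$ absorbs every clause that contains a clause of $G$.
\item If $G$ absorbs $X$, then $X\vdash_1c$ implies $G\vdash_1 c$, and $G$
  absorbs every clause that $X$ absorbs. This applies in particular when
  $X\subseteq G$.
\item If $G\vdash_1 c_1$, $G$ absorbs $c_2$, and $c$ is a resolvent of $c_1$ and
  $c_2$, then $G\vdash_1 c$.
\end{enumerate}
\end{prop}

\begin{proof}
Unit propagation from $\beta$ stays inside every closed valuation containing
$\beta$, and if it stops without a false clause, its result is closed. This gives
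(1). A clause is neither false nor unit exactly when it has a true literal or two
undefined ones, which gives (2). In (3), every $G$-closed valuation is
$X$-closed. In (4), let $l\in c_2$ and $\opp l\in c_1$ be the resolved literals.
A closed valuation falsifying $c$ falsifies $c_2\setminus\{l\}$, so it contains
$l$, and then it falsifies $c_1$.
\end{proof}

Note that $G\vdash_1\bot$, ``$G$ absorbs $\bot$'' and ``$G$ is contradictory''
all mean the same.

\subsection{Refutations}

\begin{defi}[Refutations]
A \emph{refutation} of $F$ of \emph{length} $L$ is a sequence $P_0,\dots,P_L$ of
sets of clauses with $P_0=\emptyset$ and $\bot\in P_L$. Each $P_{t+1}$ arises from
$P_t$ by erasing a clause or by adding a new clause $c$ with
$F\cup P_t\vdash_1 c$. Its \emph{space} is $\max_t|P_t|$, and its \emph{width} is
the size of its largest clause. It is a \emph{resolution refutation} if each
added clause belongs to $F$ or is a resolvent of two clauses of $P_t$.
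\end{defi}

By Proposition~\ref{prop:basic}, both kinds of resolution steps satisfy
$F\cup P_t\vdash_1c$. For resolution refutations, space is the usual clause
space, and counting erasures changes the usual length by a factor of at most two.
General refutations are essentially the DRUP proofs emitted by solvers
\cite{HHW13}.

\section{Asserting Learning}
\label{sec:asserting}

This section introduces the most general of our three systems. It is a variant of
the system with restarting and forgetting from \cite{MJ11}. We add minimization,
allow restarting and forgetting at any time outside conflict analysis, and let a
restart clear level $0$ as well.

\subsection{States and Rules}

\begin{defi}[State]
A state is a triple $(M,D,C)$, where $M$ is a trail, $D$ is the set of learnt
clauses, and $C$ is a clause or the symbol $\none$. Its \emph{database} is
$G=F\cup D$. A state is \emph{clean} if $M=[\,]$ and $C=\none$, and
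\emph{rejecting} if $C=\bot$. The \emph{initial state} is the clean state with
$D=\emptyset$.
\end{defi}

\begin{defi}[Transition rules]
The relation $\toa$ is the union of the following rules.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{6.6cm}|p{4.7cm}}
rule & guard & effect\\ \hline
\rn{decide} & $C=\none$, $M$ is $G$-closed, $l$ is undefined & $M:=M\,\dec l$\\
\rn{unitPropagate} & $C=\none$, $c\in G$ is unit in $M$ with literal $l$ & $M:=M\,l^c$\\
\rn{conflict} & $C=\none$, $c\in G$ is false in $M$ & $C:=c$\\
\rn{explain} & $C\neq\none$, $\opp l\in C$, $l^c$ is on $M$ & $C:=(C\setminus\{\opp l\})\cup(c\setminus\{l\})$\\
\rn{minimize} & $C\neq\none$, $c\subsetneq C$, $G\vdash_1c$ & $C:=c$\\
\rn{backjumpLearn} & $C\ne\none$, $l\in C$ has level $>k$, where $k$ is the highest level in $C\setminus\{l\}$, or $0$ if $C=\{l\}$ & $M:=M^{[k]}\,l^C$, $D:=D\cup\{C\}$, $C:=\none$\\
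\rn{forget} & $C=\none$, $c\in D$ is not a reason on $M$ & $D:=D\setminus\{c\}$\\
\rn{restart} & $C=\none$ & $M:=[\,]$
\end{tabular}
\end{center}
\end{defi}

\begin{defi}[Runs]
A \emph{run} is a sequence of rule applications. Its \emph{time} is the number of
applications of \rn{conflict}, and its \emph{memory} is the largest value of
$|D|$. A run from the initial state to a rejecting state \emph{refutes} $F$. A
\emph{learning scheme} is a policy for applying \rn{explain} and \rn{minimize}
after a conflict that always ends with \rn{backjumpLearn} or in a rejecting
state.
\end{defi}

All states considered below are reachable from the initial state. If the database
of a clean state is contradictory, one more conflict refutes $F$ under any
scheme: propagation reaches a false clause on level $0$, where
\rn{backjumpLearn} is not applicable.

\subsection{Properties}

\subsubsection{Invariants}

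We use four invariants.

\medskip
\noindent
\begin{tabular}{lp{12.3cm}}
\inv{reasons}: & if $l^c$ is on $M$, then $l\in c\in G$, and the opposites of the other literals of $c$ precede $l$ on $M$\\
\inv{closed}: & $M^{[k]}$ is $G$-closed for every $k$ below the current level\\
\inv{Cfalse}: & if $C\neq\none$, then $C$ is false in $M$\\
\inv{Cderived}: & if $C\neq\none$, then $G\vdash_1C$
\end{tabular}

\begin{lem}\label{lem:inv}
The four invariants hold in every reachable state.
\end{lem}

\begin{proof}
They hold initially. The guards of \rn{unitPropagate}, \rn{backjumpLearn} and
\rn{forget} preserve \inv{reasons}, and \inv{Cfalse} follows from the guard of
\rn{conflict} and from \inv{reasons}. The database does not change during
conflict analysis, so \inv{Cderived} follows from
Proposition~\ref{prop:basic}(4) for \rn{explain}, and from the guards for
\rn{conflict} and \rn{minimize}.

For \inv{closed}, a level is completed only by \rn{decide}, whose guard requires
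closure, and forgetting preserves closure. Suppose that \rn{backjumpLearn} jumps
to level $k$, and let $j<k$. The prefix $M^{[j]}$ was closed for the old
database. The new clause has a literal of level $k$ and one of a higher level,
and both are undefined in $M^{[j]}$. So $M^{[j]}$ remains closed.
\end{proof}

The invariant \inv{closed} has two consequences. The first is the freshness
property from Section~\ref{sec:background}, and the second says that each level
is connected.

\begin{lem}\label{lem:fresh}\hfill
\begin{enumerate}
\item If a clause is learnt in a state with the database $G$, then it is unit in
  a $G$-closed prefix $M^{[k]}$, with $k$ below the current level. In
  particular, $G$ does not absorb it.
\item Every implied literal $l^c$ of level $k\geq1$ has a \emph{parent}: a
  literal $l'$ of level $k$ that precedes $l$ and satisfies $\opp{l'}\in c$.
\end{enumerate}
\end{lem}

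\begin{proof}
For (1), take the level $k$ from the guard of \rn{backjumpLearn}. If (2) failed,
then $c$ would be unit in $M^{[k-1]}$.
\end{proof}

Thus, following parents from any literal of level $k\ge1$ leads to the decision
of that level.

\subsubsection{Soundness}

\begin{thm}[Soundness for $\toa$]\label{thm:sound}
If a run with time $T$ and memory $s$ refutes $F$, then $F$ has a refutation of
length at most $2T$ and space at most $s+1$. In particular, $F$ is unsatisfiable.
\end{thm}

\begin{proof}
List the successive values of $D$ and finally add $\bot$. There are at most $T$
additions, all justified by \inv{Cderived}, and at most as many erasures. A total
valuation satisfying $F\cup P_t$ is closed for it, so it also satisfies
$P_{t+1}$. Hence no valuation satisfies $F$.
\end{proof}

\subsubsection{Simulation}

Our simulations are built from runs of one simple form.

\begin{defi}[Probe]
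A \emph{probe} along $l_1,\dots,l_r$ starts in a clean state and propagates
exhaustively. Then, for $i=1,\dots,r$, if $l_i$ is not on the trail, it decides
$l_i$ and propagates exhaustively. When a clause becomes false, it applies
\rn{conflict}, follows the learning scheme, restarts and stops.
\end{defi}

\begin{lem}\label{lem:probe}
Let $G$ be the database of a clean state, and suppose that:
\begin{enumerate}
\item some $G$-closed valuation $\alpha$ contains $l_1,\dots,l_{r-1}$ and leaves
  $l_r$ undefined,
\item no $G$-closed valuation contains $l_1,\dots,l_r$.
\end{enumerate}
Then the probe along $l_1,\dots,l_r$ is a valid run with one conflict. It learns
a clause $N$ such that $G\vdash_1N$ and $N$ is unit in
$\cl_G(\{l_1,\dots,l_j\})$ for some $0\leq j<r$.
\end{lem}

\begin{proof}
Until $l_r$ is considered, the trail stays inside $\alpha$. So no clause and no
$l_i$ becomes false, and $l_r$ can be decided. By (2), propagation then reaches a
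false clause. Since $G$ is not contradictory, \inv{Cderived} rules out
$C=\bot$, so a clause is learnt. Each completed level ends in one of the stated
closures, and Lemma~\ref{lem:fresh}(1) applies.
\end{proof}

The next theorem is the argument of \cite{PD11,AFT11}, with unneeded clauses
forgotten along the way. We include it to show how large a gap is possible.

\begin{thm}[Simulation for $\toa$]\label{thm:any}
Let $F$ have a refutation of length $L$, space $s$ and width $w$. Under every
learning scheme, some run refutes $F$ with time at most $Lw(wn+1)+1$ and memory
at most $(s+1)w(n+1)$.
\end{thm}

\begin{proof}
For each $c\in P_t$ we keep a set $S_c$ of at most $w(n+1)$ learnt clauses such
that $F\cup S_c$ absorbs $c$, and between steps we keep nothing else. Erasures
are handled by forgetting. When $c$ is added, $G\vdash_1c$ by
Proposition~\ref{prop:basic}(3). If $c=\bot$, one more conflict refutes $F$.

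Otherwise, treat each $l\in c$ in turn. List $\opp c$ as $l_1,\dots,l_r$ with
$l_r=\opp l$. As long as $c$ is unit with the literal $l$ in some closed
valuation, probe along this list. By Lemma~\ref{lem:probe}, each probe enlarges
one of the $r\leq w$ closures $\cl_G(\{l_1,\dots,l_j\})$, or makes it cease to
exist, in which case probing stops. No closure shrinks, so there are at most
$wn+1$ probes.

Afterwards every closed valuation containing $l_1,\dots,l_{r-1}$ contains $l$.
So propagation from these literals reaches $l$ or a false clause, using at most
$n+1$ clauses. Put the learnt ones among them into $S_c$, and forget all learnt
clauses outside the sets being kept. When all $l\in c$ are done, $F\cup S_c$
absorbs $c$. At any moment the memory holds at most $s$ such sets and $wn+1$
further clauses.
\end{proof}

\section{UIP Learning}
\label{sec:uip}

In this section we restrict conflict analysis as the 1-UIP and all-UIP schemes
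do, and show that a factor $n$ in the memory bound of Theorem~\ref{thm:any} is
then unavoidable.

\subsection{States and Rules}

\begin{defi}[$\tou$]
The system $\tou$ is $\toa$ with one more guard on \rn{explain}. The rule may be
applied to $\opp l\in C$ only if $l$ has level $0$, or there is
$\opp{l'}\in C$ such that $l'$ has the same level as $l$ and precedes $l$ on $M$.
\end{defi}

The 1-UIP and all-UIP schemes satisfy this guard, since on a positive level they
only explain the latest of two or more literals. The rule \rn{minimize} stays
unrestricted, so it covers the usual recursive minimization.

\subsection{Ring Formulae}

\begin{defi}[$R_m$]
Let $m\geq3$. The formula $R_m$ has the variables $x_i,p_i,q_i$ for $0\leq i<m$,
and we write $x_m$ for the literal $\opp{x_0}$. It is the union of the $m$
\emph{blocks} $\Phi_i$, each consisting of the six clauses
\[
\begin{array}{lll}
p_i\vee\opp{q_i},\qquad & p_i\vee q_i\vee\opp{x_i},\qquad & p_i\vee q_i\vee\opp{x_{i+1}},\\[2pt]
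\opp{p_i}\vee q_i, & \opp{p_i}\vee\opp{q_i}\vee x_i, & \opp{p_i}\vee\opp{q_i}\vee x_{i+1}.
\end{array}
\]
The set of the four variables of $\Phi_i$ is denoted by $V_i$. Blocks are indexed
modulo $m$.
\end{defi}

Consecutive blocks share one variable, and other pairs of blocks share none. We
will use three immediate facts about a block.
\begin{enumerate}
\item[(B1)] It has exactly two models over $V_i$: the literals
  $x_i,p_i,q_i,x_{i+1}$ are all true or all false.
\item[(B2)] Each of its clauses contains both variables $p_i$ and $q_i$.
\item[(B3)] A $\Phi_i$-closed valuation that defines $p_i$ or $q_i$ defines all
  of $V_i$ and satisfies $\Phi_i$.
\end{enumerate}

\begin{lem}\label{lem:ringeasy}
$R_m$ has a resolution refutation of length $O(m)$, width $3$ and space $5$.
\end{lem}

\begin{proof}
We derive $\opp{x_0}\vee x_{i+1}$ for $i=0,\dots,m-1$. The clause
$\opp{x_0}\vee p_i\vee q_i$ belongs to $R_m$ if $i=0$, and otherwise is a
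resolvent of $\opp{x_0}\vee x_i$ and $p_i\vee q_i\vee\opp{x_i}$. Resolving it
with $p_i\vee\opp{q_i}$ gives $\opp{x_0}\vee p_i$. Next resolve
$\opp{p_i}\vee q_i$ and $\opp{p_i}\vee\opp{q_i}\vee x_{i+1}$ to get
$\opp{p_i}\vee x_{i+1}$. One more step gives $\opp{x_0}\vee x_{i+1}$. If premises
are erased after use, this takes space $4$, and it ends with the clause
$\opp{x_0}$. Keep that clause, derive $x_0$ in the same way with all signs
reversed, and resolve the two.
\end{proof}

\begin{exa}\label{ex:ring}
A 1-UIP run on $R_m$ may begin as follows (reasons are not shown).
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
rule & $M$ & $C$\\ \hline
\rn{decide}, \rn{decide}, \rn{unitPropagate} & $[\dec{x_0},\dec{\opp{p_0}},\opp{q_0}]$ & $\none$\\
\rn{conflict}, \rn{explain} & $[\dec{x_0},\dec{\opp{p_0}},\opp{q_0}]$ & $\opp{x_0}\vee p_0$\\
\rn{backjumpLearn} & $[\dec{x_0},p_0]$ & $\none$\\
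\rn{unitPropagate}, \rn{unitPropagate} & $[\dec{x_0},p_0,q_0,x_1]$ & $\none$\\
\rn{decide}, \rn{unitPropagate} & $[\dec{x_0},p_0,q_0,x_1,\dec{\opp{p_1}},\opp{q_1}]$ & $\none$\\
\rn{conflict}, \rn{explain} & $[\dec{x_0},p_0,q_0,x_1,\dec{\opp{p_1}},\opp{q_1}]$ & $\opp{x_1}\vee p_1$\\
\rn{backjumpLearn} & $[\dec{x_0},p_0,q_0,x_1,p_1]$ & $\none$
\end{tabular}
\end{center}
The solver needs a learnt clause for each block that it propagates through. It
cannot turn $\opp{x_1}\vee p_1$ into $\opp{x_0}\vee p_1$, because $\opp{x_1}$ is
alone on its level in that clause.
\end{exa}

\subsection{Properties}

We now show that no choice of decisions, restarts and forgetting does
substantially better. In this subsection, $F=R_m$.

\subsubsection{Sparse States}

\begin{defi}[Sparse state]
A clause \emph{belongs to block} $i$ if its variables lie in $V_i$ and it is a
logical consequence of $\Phi_i$. A block is \emph{bare} if no clause of $D$
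belongs to it. It is \emph{active} on level $k$ if the reason of some literal of
level $k$ belongs to it. A state is \emph{sparse} if every clause of $D$ belongs
to a block and at least three blocks are bare.
\end{defi}

By (B1), a clause that belongs to a block has at least two variables. Hence it
belongs to only one block.

\begin{lem}\label{lem:bare}
In a sparse state:
\begin{enumerate}
\item level $0$ is empty,
\item if block $i$ is bare and $p_i$ or $q_i$ is defined, then the first of the
  two on the trail is a decision,
\item on each level, at least two blocks are not active.
\end{enumerate}
\end{lem}

\begin{proof}
Every clause of the database has at least two literals, so the first literal of
the trail cannot be implied. This gives (1).

If block $i$ is bare, the only clauses of the database that mention $p_i$ or
$q_i$ are those of $\Phi_i$. By (B2) and \inv{reasons}, none of them can be the
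reason of the first of these two variables. This gives (2).

Suppose that a bare block $i$ is active on level $k$. By (B2), both $p_i$ and
$q_i$ are defined in $M^{[k]}$. Neither is defined in $M^{[k-1]}$, since otherwise
\inv{closed} and (B3) would put all of $V_i$ below level $k$. By (2), the decision
of level $k$ is therefore on $p_i$ or $q_i$. So at most one bare block is active
on level $k$, and (3) follows.
\end{proof}

The next lemma says that a level enters a block at only one point.

\begin{lem}\label{lem:entry}
In a sparse state, let $l$ be an implied literal over $V_j$ whose reason does not
belong to block $j$. Then $l$ precedes every other literal over $V_j$ of the same
level.
\end{lem}

\begin{proof}
Let $k\geq 1$ be the level of $l$, and let $v$ be its variable. The reason of $l$
belongs to block $j+1$ or $j-1$. The two cases are mirror images, so assume the
first. Then $v$ is the variable shared by blocks $j$ and $j+1$. By
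Lemma~\ref{lem:bare}(3), some block $h\neq j$ is not active on level $k$, and
clearly $h\neq j+1$. Going around the ring from $j+1$ to $h-1$, put
\[
W=(V_{j+1}\cup\dots\cup V_{h-1})\setminus\{v\}.
\]
The set $W$ is disjoint from $V_j$, and the only blocks that meet it are
$j+1,\dots,h$. As $h$ is not active, we obtain:
\begin{quote}
$(*)$ \ if the reason of a literal of level $k$ has a variable in $W$, then all
its variables are in $W\cup\{v\}$.
\end{quote}
Follow parents from $l$, as in Lemma~\ref{lem:fresh}(2). The first parent is over
$W$. By $(*)$ so are all further ones, since they precede $l$ and so cannot be
over $v$. Hence the decision of level $k$ is over $W$.

Now let $l'\neq l$ be a literal of level $k$ over $V_j$, and follow parents from
$l'$. This sequence starts outside $W$ and ends at the decision, inside $W$. So
some member outside $W$ has its parent in $W$. By $(*)$ that member is $l$, and
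thus $l$ precedes $l'$.
\end{proof}

\begin{lem}\label{lem:semantic}
In a sparse state, if all variables of a clause $c$ lie in $V_j$ and
$G\vdash_1c$, then $c$ belongs to block $j$.
\end{lem}

\begin{proof}
Suppose that $c$ is false in a model of $\Phi_j$, and choose a bare block
$h\neq j$. The remaining blocks form a path. By (B1), the model extends along
this path to a valuation $\alpha$ that satisfies every $\Phi_i$ with $i\neq h$ and
leaves $p_h$ and $q_h$ undefined. Then $\alpha$ satisfies all of $D$, and by (B2)
each clause of $\Phi_h$ has two undefined literals. So $\alpha$ is $G$-closed and
falsifies $c$, a contradiction.
\end{proof}

\subsubsection{Invariants}

One further invariant holds as long as the states are sparse.

\medskip
\noindent
\begin{tabular}{lp{12.3cm}}
\inv{local}: & if $C\ne\none$, then $C$ belongs to the same block as the clause selected by the latest application of \rn{conflict}
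\end{tabular}

\begin{lem}\label{lem:local}
If all states of a $\tou$ run from the initial state are sparse, then
\inv{local} holds in each of them.
\end{lem}

\begin{proof}
The rule \rn{conflict} selects a clause of the database, and this clause belongs
to some block $j$. Suppose that $C$ belongs to block $j$ and \rn{explain} is
applied to $\opp l\in C$. Level $0$ is empty, so by the guard of $\tou$, another
literal over $V_j$ of the same level precedes $l$. By Lemma~\ref{lem:entry}, the
reason of $l$ belongs to block $j$. So the variables of the new clause lie in
$V_j$. The same is trivially true after \rn{minimize}. In both cases,
\inv{Cderived} and Lemma~\ref{lem:semantic} show that the new clause belongs to
block $j$.
\end{proof}

\subsubsection{Memory}

\begin{thm}[Memory lower bound for $\tou$]\label{thm:lower}
Every $\tou$ run that refutes $R_m$ has memory at least $m-2=n/3-2$. Moreover, it
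makes some decision while holding at least $m-3$ learnt clauses.
\end{thm}

\begin{proof}
The initial state is sparse. The clause $\bot$ belongs to no block, so by
Lemma~\ref{lem:local} some state of the run is not sparse. The first such state
$\sigma$ is produced by \rn{backjumpLearn}, and by \inv{local} all its learnt
clauses belong to blocks. Hence at most two blocks are bare in $\sigma$, and
$|D|\geq m-2$ there.

For the second claim, consider the last decision before $\sigma$, which exists by
Lemma~\ref{lem:bare}(1). Let $i$ be a block that is bare at that moment, and
suppose that this decision is not on $p_i$ or $q_i$. We show that block $i$ is
still bare in $\sigma$. Otherwise, by \inv{local}, a clause of $\Phi_i$ is false
at some moment in between, while the block is still bare. By (B2) and
Lemma~\ref{lem:bare}(2), the trail then contains an earlier decision on $p_i$ or
$q_i$, say of level $k$. When the last decision was made, $M^{[k]}$ was closed, so
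it satisfied $\Phi_i$ by (B3). Those literals are still on the trail, because
only whole levels are ever removed. This is a contradiction.

So at most one block lost its bareness between the last decision and $\sigma$,
and at most three blocks were bare at that decision.
\end{proof}

By Lemma~\ref{lem:ringeasy} and Theorem~\ref{thm:lower}, no function of the
clause space bounds the memory of a 1-UIP solver. Neither does any polynomial in
the space and the logarithm of the length. The gap is as large as possible up to
a constant factor, since by Theorem~\ref{thm:any} any refutation of constant
space and width can be simulated in polynomial time with memory $O(n)$.

\section{Decision Learning}
\label{sec:decision}

We now turn to the opposite restriction of conflict analysis, and show that it
permits a simulation whose memory does not depend on the number of variables.

\subsection{States and Rules}

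\begin{defi}[$\tod$]
The system $\tod$ is $\toa$ with the following learning scheme. While $C$
contains the opposite of an implied literal, \rn{explain} is applied to the
latest such literal. Then, unless $C=\bot$, \rn{backjumpLearn} is applied. The
rule \rn{minimize} is not used.
\end{defi}

A learnt clause consists of opposites of decisions, so it has at most one literal
per level. A probe applies $O(n)$ rules. All runs in this section are $\tod$ runs
made of probes and forgetting, apart from the final conflict on level $0$.

\begin{exa}\label{ex:decring}
On $R_m$, probing along $x_0,\opp{p_i}$ for $i=0,\dots,m-1$ learns the clauses
$\opp{x_0}\vee p_i$, each using only the previous one. A probe along $x_0$ then
learns $\opp{x_0}$. Keeping this clause, probes along $p_i$ learn the clauses
$\opp{p_i}$ one after another, again each using only the previous one. Finally,
$R_m$ together with $\opp{x_0}$ and $\opp{p_{m-1}}$ is contradictory. So memory
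$3$ suffices.
\end{exa}

\subsection{Interception}

\begin{lem}\label{lem:decprobe}
Under the assumptions of Lemma~\ref{lem:probe}, the clause $N$ learnt in $\tod$
satisfies $\opp{l_r}\in N\subseteq\{\opp{l_1},\dots,\opp{l_r}\}$.
\end{lem}

\begin{proof}
The inclusion holds by the definition of the scheme. Without $\opp{l_r}$, the
clause $N$ would be false in $\alpha$, contrary to $G\vdash_1N$.
\end{proof}

\begin{lem}\label{lem:learn}
Let $G$ be the database of a clean state. If $G\vdash_1c$ and $G$ does not absorb
$c$, then one probe learns a subclause of $c$.
\end{lem}

\begin{proof}
The clause $c$ is unit in some $G$-closed valuation, say with the literal $l$.
Probe along $\opp c$, taking $\opp l$ last, and apply Lemma~\ref{lem:decprobe}.
\end{proof}

The difficulty lies with the clauses that $G$ does absorb. By
Lemma~\ref{lem:fresh}(1) they cannot be learnt, and so the clauses responsible
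for absorbing them cannot simply be forgotten. The next lemma shows that there is
always a last chance to learn such a clause.

\begin{lem}[Interception]\label{lem:intercept}
Let $G$ be the database of a clean state, and let $c$ and $N$ be clauses such
that:
\begin{enumerate}
\item $G$ does not absorb $c$,
\item $G\vdash_1N$,
\item $G\cup\{N\}$ absorbs $c$.
\end{enumerate}
Then there is a run with at most three conflicts that either reaches a rejecting
state or learns a subclause of $c$. It forgets no clause of $G$, holds at most
two clauses outside $G$ at a time, and learns only clauses of size at most
$|c|+1$.
\end{lem}

\begin{proof}
If $G\vdash_1c$, use Lemma~\ref{lem:learn}. Otherwise $\alpha=\cl_G(\opp c)$
exists. Choose an inclusion-minimal $c_0\subseteq c$ with
$\cl_G(\opp{c_0})=\alpha$.

By (3), $\alpha$ is not closed for $G\cup\{N\}$, and by (2), $N$ is not false in
$\alpha$. So $N$ is unit in $\alpha$ with some literal $l$. We claim:
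\begin{quote}
$(\dagger)$ \ no $G$-closed valuation contains $\opp{c_0}$ and defines $l$.
\end{quote}
Indeed, such a valuation contains $\alpha$. If it contains $\opp l$, it falsifies
$N$, contrary to (2). If it contains $l$, it is closed for $G\cup\{N\}$ and
falsifies $c$, contrary to (3). From now on we use only $(\dagger)$ and the fact
that $\alpha$ leaves $l$ undefined. Both are symmetric in $l$ and $\opp l$.

Probe along $\opp{c_0}$ followed by $\opp l$. By Lemma~\ref{lem:decprobe}, this
learns a clause $A$ with $l\in A\subseteq c_0\cup\{l\}$. If $A=\{l\}$, forget it
and probe along $\opp{c_0}$ followed by $l$. This learns a clause $A'$ with
$\opp l\in A'\subseteq c_0\cup\{\opp l\}$. If also $A'=\{\opp l\}$, then
$G\cup\{A'\}$ is contradictory, because $G\vdash_1\{l\}$, and a third conflict
leads to a rejecting state.

In the remaining cases, after exchanging $l$ and $\opp l$ if necessary, the
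database is $G'=G\cup\{A\}$, where $A\subseteq c_0\cup\{l\}$ contains $l$ and some
literal $e\in c_0$. A $G'$-closed valuation that falsifies $c_0$ must contain
$l$, which $(\dagger)$ excludes. So $G'\vdash_1c_0$.

Let $\beta=\cl_G(\opp{c_0}\setminus\{\opp e\})$, a subset of $\alpha$. It does not
contain $\opp e$, by the minimality of $c_0$. It does not contain $e$, because
$\opp e\in\alpha$. It also leaves $l$ undefined. Hence $A$ has two undefined
literals in $\beta$, so $\beta$ is $G'$-closed, and $c_0$ is unit in $\beta$.
Thus $G'$ does not absorb $c_0$, and by Lemma~\ref{lem:learn} one more probe
learns a subclause of $c_0$.
\end{proof}

\subsection{Properties}

\subsubsection{Compression}

Interception lets us reduce the outcome of an entire run to a single clause.

\begin{defi}[Cost]
Let $G$ be the database of a clean state and $X$ a set of clauses. We say that
$G$ \emph{reaches $X$ at cost $(T,K,r)$} if there is a run from that state such
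that:
\begin{itemize}
\item it has at most $T$ conflicts, forgets no clause of $G$, and never holds
  more than $K$ clauses outside $G$,
\item it ends either in a rejecting state, or in a clean state whose database
  absorbs $X$ and has at most $r$ clauses outside $G$.
\end{itemize}
\end{defi}

When such runs are concatenated, we stop as soon as one of them ends in a
rejecting state.

\begin{lem}\label{lem:compress}
If $G$ reaches $X$ at cost $(T,K,r)$ and $c\in X$, then $G$ reaches $\{c\}$ at
cost $(T+3,K+1,1)$.
\end{lem}

\begin{proof}
If $G$ absorbs $c$, take the empty run. If no database in the given run absorbs
$c$, that run ends in a rejecting state and can be used unchanged.

Otherwise follow the given run until its database absorbs $c$ for the first time.
Forgetting cannot cause this, so the last step added a clause $N$ to a database
$E$ that did not absorb $c$. We have $E\vdash_1N$ by \inv{Cderived}, and
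$|E\setminus G|\leq K-1$. Restart and forget $N$, which restores $E$, and apply
Lemma~\ref{lem:intercept} to $E$. This takes at most three more conflicts and at
most $K+1$ clauses outside $G$. Unless a rejecting state is reached, a subclause
$c'$ of $c$ is learnt. Forget everything outside $G\cup\{c'\}$. The resulting
database absorbs $c$ by Proposition~\ref{prop:basic}(2).
\end{proof}

\subsubsection{Simulation}

Fix a refutation $P_0,\dots,P_L$ of $F$ of space $s$, and an integer $B\geq2$. We
cut the refutation recursively into $B$ segments and compress at the end of each
segment. Put
\[
T_h=4(Bs)^h-3,\qquad K_h=hBs+1 .
\]

\begin{lem}\label{lem:rec}
Let $0\le a\leq b\leq L$ and $b-a\leq B^h$. If the database $G$ of a clean state
absorbs $P_a$, then $G$ reaches $P_b$ at cost $(T_h,K_h,s)$.
\end{lem}

\begin{proof}
We use induction on $h$. For $h=0$ there is at most one step, and nothing needs
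to be done unless it adds a clause $c$ that $G$ does not absorb. Since $G$ absorbs
$F\cup P_a$, we have $G\vdash_1c$, and Lemma~\ref{lem:learn} gives cost
$(1,1,1)$.

Assume the claim for $h$, and let $b-a\leq B^{h+1}$. Choose
$a=t_0\leq t_1\leq\dots\leq t_B=b$ with all gaps at most $B^h$. Let $G'\supseteq G$
be the database of any clean state. It absorbs $P_a$, so we can apply the
induction hypothesis to the $B$ segments in succession. Each segment leaves at
most $s$ new clauses behind. Hence $G'$ reaches $P_b$ at cost
$(BT_h,\,(B-1)s+K_h,\,Bs)$. By Lemma~\ref{lem:compress}, for any $c\in P_b$ the
database $G'$ reaches $\{c\}$ at cost
\[
\bigl(BT_h+3,\ (B-1)s+K_h+1,\ 1\bigr).
\]

Now treat the at most $s$ clauses of $P_b$ one at a time. For each of them, apply
the preceding statement with $G'$ consisting of $G$ and the at most $s-1$ clauses
kept for the earlier ones. The final database absorbs $P_b$ and has at most $s$
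clauses outside $G$. The number of conflicts is at most
\[
s(BT_h+3)=4(Bs)^{h+1}-3s(B-1)\leq T_{h+1},
\]
and the number of clauses outside $G$ never exceeds
$(s-1)+(B-1)s+K_h+1=K_{h+1}$.
\end{proof}

\begin{thm}[Simulation for $\tod$]\label{thm:sim}
Let $F$ have a refutation of length $L$, space $s$ and width $w$. Let $B\geq2$ be
an integer and $h=\lceil\log_BL\rceil$. Then some $\tod$ run refutes $F$ with time
at most $4(Bs)^h$ and memory at most $hBs+1$. All its learnt clauses have size at
most $w+1$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:rec} with $G=F$, $a=0$ and $b=L$. Either a rejecting state is
reached, or the final database absorbs $\bot$ and one more conflict suffices.
Clauses are learnt only through Lemmas~\ref{lem:learn} and~\ref{lem:intercept},
applied to clauses $c$ of the refutation, which gives the bound on their size.
\end{proof}

\begin{cor}\label{cor:sim}
Fix $0<\varepsilon\leq1$.
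\begin{enumerate}
\item If $F$ has a resolution refutation of length $L\geq2$ and space $s$, then
  some $\tod$ run refutes $F$ with time $L^{O(1/\varepsilon)}$ and memory
  $O(s^{1+\varepsilon}\log L)$.
\item If a run under any learning scheme refutes $F$ with time $T\geq2$ and
  memory $s\geq1$, then some $\tod$ run refutes $F$ with time
  $T^{O(1/\varepsilon)}$ and memory $O(s^{1+\varepsilon}\log T)$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $B=\lceil s^{\varepsilon}\rceil+1$ in Theorem~\ref{thm:sim}. Then
$s\leq B^{1/\varepsilon}$ and $B^h\leq BL$, so the time is at most
$4(BL)^{1+1/\varepsilon}$, where $B\leq s+1\leq L+1$. Since
$B\leq3s^{\varepsilon}$, the memory is $O(s^{1+\varepsilon}\log L)$. This proves
(1) for all refutations, and (2) follows by Theorem~\ref{thm:sound}.
\end{proof}

\section{Related Work and Discussions}
\label{sec:related}

Transition systems for SAT solvers go back to Nieuwenhuis, Oliveras and Tinelli
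\cite{NOT06} and to Krsti\'c and Goel \cite{KG07}. Our rules, and the organization
of the proofs around invariants, follow Mari\'c and Jani\v{c}i\'c \cite{MJ11},
who study correctness and not complexity. Unlike theirs, our proofs have not been
checked by a proof assistant.

Absorption is due to Atserias, Fichte and Thurley \cite{AFT11}, and the dual
notion of empowerment to Pipatsrisawat and Darwiche \cite{PD08,PD11}.
Lemmas~\ref{lem:fresh}(1), \ref{lem:probe} and~\ref{lem:learn} restate facts from
those papers. The assumption that nothing is forgotten is already singled out in
\cite[Section~2.3.4]{AFT11}.

The closest work on memory is that of Elffers et al.\ \cite{EJL16}. Their
trade-offs between time and memory rest on lower bounds for resolution, of the
kind proved in \cite{BN11,BBI16}. Such bounds cannot separate a solver from
resolution. Theorem~\ref{thm:lower} instead uses the form of the learnt clauses.
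It allows the rules to be applied in any order, and its second part shows that
the bound persists if memory is measured only when decisions are made.

The closest work on the limits of learning is that of Vinyals, Li, Fleming,
Kolokolova and Ganesh \cite{VLFKG23}. They use the fact that absorbed clauses
cannot be learnt to prove that the simulation of resolution has a linear overhead
in time. Their formulae also place two equivalent variables in one clause, as our
blocks do. Their result concerns time and holds for all asserting schemes. Ours
concerns memory, and by Example~\ref{ex:decring} it separates two asserting
schemes: on $R_m$, one needs $m-2$ clauses and the other at most three. Mull, Pang
and Razborov \cite{MPR19} separate the decision scheme in time from a
non-standard scheme, under a fixed order of decisions. There the decision scheme
is the weaker one.

The recursion in Lemma~\ref{lem:rec} is a checkpointing argument in the tradition
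of Savitch \cite{Sav70} and Bennett \cite{Ben89}. Papamakarios and Razborov
\cite{PR21} relate the product of clause space and the logarithm of length to
tree-like resolution. The new ingredient here is Lemma~\ref{lem:intercept}, which
makes it possible to discard a checkpoint although the clauses that replace it
are already absorbed.

One detail of our model deserves comment. We count learnt unit clauses and allow
them to be forgotten after a restart. Real solvers instead keep level $0$
permanently and do not store units in the database. Theorem~\ref{thm:lower} is
unaffected, since level $0$ is empty in sparse states. Theorem~\ref{thm:sim} holds
under that convention with the time multiplied by $n+1$. Indeed, a clause learnt
in $\tod$ has no literal of level $0$, so only a unit clause can change that
level. Whenever one is learnt, add it to $F$, forget all other learnt clauses, and
begin the simulation again. This happens at most $n$ times.

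The results have limits. As in \cite{PD11}, the simulations choose decisions with
knowledge of the refutation and restart immediately after learning, and ours also
choose what to forget. The lower bound concerns conflict analysis and does not
cover preprocessing such as variable elimination. Two quantitative questions
remain open. We do not know whether the factor $s^{\varepsilon}\log L$ in
Corollary~\ref{cor:sim} can be removed. Nor do we know whether the 1-UIP scheme
admits a polynomial-time simulation in which the loss of $O(n)$ memory is
additive, and not multiplicative as in Theorem~\ref{thm:any}.

\section{Conclusions}
\label{sec:conclusions}

We have used abstract state transition systems to decide whether clause learning
simulates resolution in time and space together. With the 1-UIP scheme it does
not, even when time is unlimited: constant clause space can correspond to a linear
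number of learnt clauses. With the decision scheme it does, with polynomial
overhead in time and memory $O(s^{1+\varepsilon}\log L)$.

The two schemes are polynomially equivalent in time when decisions and restarts
are chosen freely. Once memory is counted, they are not interchangeable, and the
scheme preferred in practice can need far more of it.

\begin{thebibliography}{99}\small

\bibitem{ABRW02} M.~Alekhnovich, E.~Ben-Sasson, A.~Razborov and A.~Wigderson.
Space complexity in propositional calculus. \emph{SIAM J. Comput.} 31(4), 2002.

\bibitem{AFT11} A.~Atserias, J.~K.~Fichte and M.~Thurley. Clause-learning
algorithms with many restarts and bounded-width resolution. \emph{J. Artif.
Intell. Res.} 40:353--373, 2011.

\bibitem{BBI16} P.~Beame, C.~Beck and R.~Impagliazzo. Time-space trade-offs in
resolution: superpolynomial lower bounds for superlinear space. \emph{SIAM J.
Comput.} 45(4), 2016.

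\bibitem{BN11} E.~Ben-Sasson and J.~Nordstr\"om. Understanding space in proof
complexity: separations and trade-offs via substitutions. In \emph{ICS}, 2011.

\bibitem{Ben89} C.~H.~Bennett. Time/space trade-offs for reversible computation.
\emph{SIAM J. Comput.} 18(4), 1989.

\bibitem{BN21} S.~Buss and J.~Nordstr\"om. Proof complexity and SAT solving. In
\emph{Handbook of Satisfiability}, 2nd edition, IOS Press, 2021.

\bibitem{EJL16} J.~Elffers, J.~Johannsen, M.~Lauria, T.~Magnard, J.~Nordstr\"om
and M.~Vinyals. Trade-offs between time and memory in a tighter model of CDCL SAT
solvers. In \emph{SAT}, LNCS 9710, 160--176, 2016.

\bibitem{ET01} J.~L.~Esteban and J.~Tor\'an. Space bounds for resolution.
\emph{Inf. Comput.} 171(1), 2001.

\bibitem{FB20} N.~Feng and F.~Bacchus. Clause size reduction with all-UIP
learning. In \emph{SAT}, 2020.

\bibitem{HHW13} M.~Heule, W.~Hunt and N.~Wetzler. Trimming while checking clausal
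proofs. In \emph{FMCAD}, 2013.

\bibitem{KG07} S.~Krsti\'c and A.~Goel. Architecting solvers for SAT modulo
theories: Nelson-Oppen with DPLL. In \emph{FroCoS}, 2007.

\bibitem{MJ11} F.~Mari\'c and P.~Jani\v{c}i\'c. Formalization of abstract state
transition systems for SAT. \emph{Log. Methods Comput. Sci.} 7(3:19), 2011.

\bibitem{MPR19} N.~Mull, S.~Pang and A.~Razborov. On CDCL-based proof systems
with the ordered decision strategy. arXiv:1909.04135, 2019.

\bibitem{NOT06} R.~Nieuwenhuis, A.~Oliveras and C.~Tinelli. Solving SAT and SAT
modulo theories: from an abstract Davis--Putnam--Logemann--Loveland procedure to
DPLL(T). \emph{J. ACM} 53(6), 2006.

\bibitem{PR21} T.~Papamakarios and A.~Razborov. Space characterizations of
complexity measures and size-space trade-offs in propositional proof systems.
ECCC report TR21-074, 2021.

\bibitem{PD08} K.~Pipatsrisawat and A.~Darwiche. A new clause learning scheme for
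efficient unsatisfiability proofs. In \emph{AAAI}, 2008.

\bibitem{PD11} K.~Pipatsrisawat and A.~Darwiche. On the power of clause-learning
SAT solvers as resolution engines. \emph{Artif. Intell.} 175(2), 2011.

\bibitem{Sav70} W.~J.~Savitch. Relationships between nondeterministic and
deterministic tape complexities. \emph{J. Comput. Syst. Sci.} 4(2), 1970.

\bibitem{SB09} N.~S\"orensson and A.~Biere. Minimizing learned clauses. In
\emph{SAT}, 2009.

\bibitem{VLFKG23} M.~Vinyals, C.~Li, N.~Fleming, A.~Kolokolova and V.~Ganesh.
Limits of CDCL learning via merge resolution. arXiv:2304.09422, 2023.

\bibitem{ZMMM01} L.~Zhang, C.~Madigan, M.~Moskewicz and S.~Malik. Efficient
conflict driven learning in a Boolean satisfiability solver. In \emph{ICCAD},
2001.

\end{thebibliography}

\end{document}
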